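\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bp}{{\bf P}}
\newcommand{\be}{{\bf E}}
\newcommand{\cp}{{\rm cap}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cF}{{\cal F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\centerline{\Large\bf CUTPOINTS OF TRANSIENT NN RANDOM WALKS}
\smallskip
\centerline{\Large\bf ON PLANAR AND MINOR-FREE GRAPHS}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textit{Abstract:} We prove that simple random walk on every transient planar graph of bounded degree has infinitely many cutpoints with probability 1. In particular, infinitely many sites have total local time 1, and these sites occur in arbitrarily long runs. The same holds on every transient graph of bounded degree that excludes some finite graph as a minor. Nothing is assumed about the speed of the walk or the decay of its Green function.

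\section{Introduction}

Let $G=(V,E)$ be an infinite, connected, locally finite graph whose edges carry conductances $c(xy)>0$, and put $c(x)=\sum_y c(xy)$. Let $X_0=o,\ X_1,X_2,\ldots$ be the nearest neighbor (NN) random walk with transition probabilities
\begin{equation}
P(x,y)=\frac{c(xy)}{c(x)}.
\end{equation}
We assume throughout that the walk is transient and that, for some constant $Q$,
\begin{equation}\label{ell}
P(x,y)\geq 1/Q\qquad\mbox{whenever $x$ and $y$ are neighbors.}
\end{equation}
The main example is simple random walk on a transient graph with degrees at most $Q$. Write
$$\xi(x,\infty):=\#\{k\geq0:\ X_k=x\},\qquad \gamma(x):=\bp_x(X_k=o\ \mbox{for some }k\geq0).$$
We call $n$ a {\it cut time} if $\{X_0,\ldots,X_n\}$ and $\{X_{n+1},X_{n+2},\ldots\}$ are disjoint. If in addition $\xi(X_n,\infty)=1$, we call $X_n$ a {\it cutpoint}.

Cs\'aki, F\"oldes and R\'ev\'esz \cite{CFR1} studied the walk on the nonnegative integers that steps from $i\geq1$ to $i+1$ with probability $1/2+p_i$, where $0\leq p_i<1/2$. There the cutpoints are exactly the sites with local time 1. They asked whether transience forces infinitely many such sites, and conjectured that it does when $p_i\geq B/(4i)$ with $B>1$. For this walk the edge $(i,i+1)$ has resistance $\rho_i=\prod_{j=1}^i(1-2p_j)/(1+2p_j)$. Put $t_i=\sum_{j\geq i}\rho_j$ and $D(i)=t_i/\rho_i$. James, Lyons and Peres showed that transience alone is not enough.

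\smallskip\noindent{\bf Theorem A:} (\cite{JLP}) {\it If $\rho_i\asymp i^{-1}(\log i)^{-\beta}$ with $\beta>1$, then the walk is transient and has only finitely many cut times a.s.}

\smallskip
The conjecture was later settled by the following test.

\smallskip\noindent{\bf Theorem B:} (\cite{CFR2}) {\it If $\sum_{i\geq2}1/(D(i)\log i)<\infty$, then there are finitely many cut times a.s. If this series diverges and $D(i)=O(i\log i)$, then there are infinitely many cutpoints a.s.}

\smallskip
The conductances in Theorem A are unbounded, and it was asked in \cite{JLP} what happens for simple random walk on graphs of bounded degree. On transient Cayley graphs there are infinitely many cut times (Lawler \cite{LA}, James and Peres \cite{JP}, Blach\`ere \cite{BL}). Benjamini, Gurel-Gurevich and Schramm used expanders to show that this fails in general.

\smallskip\noindent{\bf Theorem C:} (\cite{BGS}) {\it There is a transient graph of bounded degree on which simple random walk has only finitely many cut times a.s.}

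\smallskip
The strongest general positive result that we know is due to Halberstam and Hutchcroft.

\smallskip\noindent{\bf Theorem D:} (\cite{HH}) {\it If with probability $1$ there is an $a>0$ such that $\gamma(X_n)\leq n^{-a}$ for all large $n$, then there are infinitely many cut times a.s.}

\smallskip
They allow slightly slower decay, described by an integral test that is sharp for walks on the half line. Thus a criterion in terms of the decay of $\gamma(X_n)$ cannot reach barely transient graphs.

Our aim is to show that a topological condition can replace all assumptions on the rate of escape. Recall that $G$ has a $K_r$ {\it minor} if it contains $r$ disjoint connected sets of vertices, any two of which are joined by an edge. Planar graphs have no $K_5$ minor. We prove in Theorem 3.1 that if $G$ has no $K_r$ minor for some $r$ and the conductances are bounded, then there are infinitely many cutpoints a.s. So the question of \cite{JLP} has a positive answer for all planar graphs of bounded degree, and every graph as in Theorem C contains all finite graphs as minors.

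We count cutpoints with weights, chosen so that their expected contributions are the increments of the capacity of the range. As in \cite{JLP} and \cite{HH}, the obstacle is that cutpoints come in clusters. The main new point is that, without large complete minors, a walk captures only a small part of the capacity of a large set (Lemma 2.2). This bounds the clustering in terms of the conductances, however long the walk takes to escape (Lemma 2.3). We then condition the walk on its limit in the Martin boundary, which makes the capacity of the range grow fast enough.

\section{Lemmas and Notations}

In this section $G$ has no $K_r$ minor. The letter $C$ denotes positive constants that depend only on $r$ and $Q$ and may vary between occurrences.

For $\Omega\subset V$ let $R_\Omega$ be the set of sites visited before the walk leaves $\Omega$, the starting point included. For a finite set $B\subset\Omega$ and $y\in B$ define
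$$e^\Omega_B(y):=\bp_y(\mbox{no return to $B$ before leaving }\Omega),\qquad
\cp_\Omega(B):=\sum_{y\in B}c(y)e^\Omega_B(y).$$
Let $c(y)g_\Omega(x,y)$ be the expected number of visits to $y$ before leaving $\Omega$, starting from $x$. Then $g_\Omega$ is symmetric. We omit $\Omega$ when $\Omega=V$. Decomposing at the last visit to $B$ gives
\begin{equation}\label{last}
\bp_x(R_\Omega\cap B\neq\emptyset)=\sum_{y\in B}g_\Omega(x,y)c(y)e^\Omega_B(y).
\end{equation}

\noindent{\bf Fact 1.} {\it Let $W\subset\Omega$ be finite and $\mu=\sum_{x\in W}c(x)e^\Omega_W(x)\bp_x$. The $\mu$-integral of the number of visits to $y$ before leaving $\Omega$ is at most $c(y)$, and}
\begin{equation}\label{sweep}
\mu(R_\Omega\cap B\neq\emptyset)=\cp_\Omega(B)\qquad(B\subset W).
\end{equation}

Indeed, by (\ref{last}) and symmetry the integral equals $c(y)\bp_y(R_\Omega\cap W\neq\emptyset)$. This is $c(y)$ for $y\in W$, so integrating (\ref{last}) gives (\ref{sweep}). In particular $\cp_\Omega$ is increasing and subadditive.

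For a finite set $A$ let $u_A(x):=\bp_x(X_k\notin A\mbox{ for all }k\geq0)$. The process $u_A(X_n)$, stopped on hitting $A$, is a martingale, and it converges to the indicator of never hitting $A$. Taking $\Omega=V$ and $W=A\cup B$ in (\ref{sweep}), we get for finite $B$
\begin{equation}\label{gain}
\Delta_A(B):=\cp(A\cup B)-\cp(A)=\sum_{y\in B}c(y)e_{A\cup B}(y)u_A(y).
\end{equation}
Since $e_{A\cup B}(y)$ decreases as $B$ grows, $\Delta_A$ is subadditive. For infinite $B$ we define $\Delta_A(B)$ as the supremum over finite subsets.

We need the decomposition theorem of Klein, Plotkin and Rao \cite{KPR}. The form below is contained in \cite{AG}.

\smallskip\noindent{\bf Fact 2.} {\it There is a $\beta=\beta(r)>0$ with the following property. Every finite graph with positive edge lengths and no $K_r$ minor has a random partition of its vertices such that, in the shortest path metric, all parts have diameter at most $1$, and for each vertex $x$ the ball of radius $\beta$ around $x$ lies in a single part with probability at least $3/4$.}

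\smallskip
The first lemma is a version of the duality between flows and metrics of Biswal, Lee and Rao \cite{BLR} and Kelner, Lee, Price and Teng \cite{KLPT}. Subdivisions are used in a similar way in \cite{KL}. We include a proof, since we need arbitrary measures. Put $s=2r^2$.

\begin{lemma}
Let $\nu$ be a probability measure on the vertices of a finite graph with no $K_r$ minor, and let $0<\ep<1$. There is a function $\omega\geq0$ on the vertices with $\sum_v\omega(v)^2\leq s^4\ep^{-s^2}$ and the following property. The pairs $(x,y)$ joined by a path $\pi$ with $\sum_{v\in\pi}\omega(v)\leq1$ have $\nu\times\nu$ measure less than $\ep$.
\end{lemma}

\noindent{\bf Proof:} Let $\Lambda$ be the set of measures $\lambda$ on simple paths that have total mass $\ep$ and give mass at most $\nu(x)\nu(y)$ to the paths from $x$ to $y$, for all $x,y$. If $\Lambda$ is empty, take $\omega=0$. Otherwise put $f_\lambda(v)=\lambda\{\pi:v\in\pi\}$. We claim that
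\begin{equation}\label{cong}
\|f_\lambda\|_2^2\geq s^{-4}\ep^{s^2}\qquad(\lambda\in\Lambda).
\end{equation}

Choose $x_1,\ldots,x_s,y_1,\ldots,y_s$ independently with law $\nu$. Given these points, choose paths $\pi_{ij}$ independently: each path $\pi$ from $x_i$ to $y_j$ is taken with probability $\lambda(\pi)/(\nu(x_i)\nu(y_j))$, and with the remaining probability $\pi_{ij}$ is undefined. Let $w(x_i,y_j)$ be the conditional probability that $\pi_{ij}$ is defined. The mean of $w$ is $\ep$. By two applications of Jensen's inequality, all the paths are defined with probability
$$\be\prod_{i,j}w(x_i,y_j)=\be_x\Big(\be_y\prod_iw(x_i,y)\Big)^s\geq\Big(\be_y\big(\be_xw(x,y)\big)^s\Big)^s\geq\ep^{s^2}.$$
If $i\neq i'$ and $j\neq j'$, then $\pi_{ij}$ and $\pi_{i'j'}$ are independent, so they meet with probability at most $\|f_\lambda\|_2^2$. Hence, if (\ref{cong}) fails, there is an outcome in which all paths are defined and disjoint edges of the complete bipartite graph $K_{s,s}$ have disjoint paths.

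Now $K_{s,s}$ contains the graph obtained from $K_r$ by replacing each edge with a path of four edges. For a vertex $a$ of $K_r$, let $U_a$ be the union of the $\pi_{ij}$ belonging to the edges at $a$. For an edge $ab$ of $K_r$, let $M_{ab}$ be the union of the $\pi_{ij}$ belonging to its two middle edges. All these sets are connected, and the $U_a$ are disjoint. The set $M_{ab}$ meets $U_a$ and $U_b$, but no other $U$ and no other $M$. This gives a $K_r$ minor, a contradiction. So (\ref{cong}) holds.

The vectors $f_\lambda$ form a compact convex set. Let $f$ be its element of least norm, and put $\omega=f/\|f\|_2^2$. The bound on $\sum\omega^2$ follows from (\ref{cong}). By the choice of $f$,
$$\sum_\pi\lambda(\pi)\sum_{v\in\pi}\omega(v)=\langle f_\lambda,\omega\rangle\geq1\qquad(\lambda\in\Lambda).$$
If the pairs in the lemma had measure at least $\ep$, the paths joining them would carry some $\lambda\in\Lambda$ for which the left side is at most $\ep<1$. $\Box$

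\begin{lemma}
Suppose that $c(x)\leq\Gamma$ on $\Omega$. Let $W\subset\Omega$ be finite with $\cp_\Omega(W)\leq\Phi$. Then, with $\delta=1/(2s^2+2)$,
$$\be_y\,\cp_\Omega(R_\Omega\cap W)\leq C\,\Phi\min\big(1,(\Gamma/\Phi)^\delta\big)\qquad(y\in W).$$
\end{lemma}

\noindent{\bf Proof:} The left side is at most $\Phi$. So, after rescaling the conductances, we may assume $\Gamma=1<\Phi$. We may also assume that $\Omega$ is finite. Indeed, if finite sets $\Omega_n$ increase to $\Omega$, then $R_{\Omega_n}$ increases to $R_\Omega$ and $\cp_{\Omega_n}$ decreases to $\cp_\Omega$, so the finite case can be applied with $2\Phi$.

Take $\mu$ from Fact 1; its mass is at most $\Phi$. Let $I$ be the $\mu\times\mu$ measure of the pairs of walks whose sets $R_\Omega$ intersect. Denote the left side of the lemma by $\varphi(y)$, and put
$$m=\max_W\varphi,\qquad Y=\{y\in W:\ \varphi(y)\geq m/2\}.$$
Start the walk at a point where $\varphi=m$, and split it at its first visit to $W\setminus Y$. Subadditivity gives $m\leq\cp_\Omega(Y)+m/2$. By (\ref{sweep}) and the strong Markov property at the first visit to $Y$,
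\begin{equation}\label{low}
I\geq\int\cp_\Omega(R_\Omega\cap W)\,d\mu\geq\cp_\Omega(Y)\,\frac m2\geq\frac{m^2}4.
\end{equation}

To bound $I$ from above, apply Lemma 2.1 to the graph induced on $\Omega$. Take for $\nu$ the normalized distribution of the starting point under $\mu$, and let $\ep=\Phi^{-1/(s^2+1)}$. Increase $\omega$ slightly to make it positive. Give the edge $xy$ the length $\omega(x)+\omega(y)$, and let $d$ be the resulting distance. Pairs of walks with the same starting point have measure at most $\Phi$, because $c\leq1$. Pairs with distinct starting points at distance at most 1 have measure at most $\ep\Phi^2$.

For the remaining pairs use the partition of Fact 2. For a part $S$, let $S^\circ$ be the set of its points whose ball of radius $\beta$ lies in $S$. The function $f_S=(1-d(\cdot,S^\circ)/\beta)^+$ equals 1 on $S^\circ$ and 0 on $\Omega\setminus S$. Consider a walk that starts in $S^\circ$ and visits $\Omega\setminus S$ before leaving $\Omega$. Decompose it at its last visit to $S^\circ$ before the first visit to $\Omega\setminus S$. By Fact 1, the $\mu$-measure of such walks is at most
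$$\sum_{x\in S^\circ}c(x)\,\bp_x(\mbox{hit $\Omega\setminus S$ before returning to $S^\circ$ or leaving }\Omega).$$
This is a sum, over paths $x_0,\ldots,x_n$ in $\Omega$, of the weights $\prod_{i=1}^nc(x_{i-1}x_i)/\prod_{i=1}^{n-1}c(x_i)$. Deleting the edges that leave $\Omega$ can only increase these weights. The sum then becomes the effective conductance between $S^\circ$ and $\Omega\setminus S$ in the network induced on $\Omega$. By the Dirichlet principle it is at most
$$\sum_{xy\subset\Omega}c(xy)\big(f_S(x)-f_S(y)\big)^2.$$
Each edge contributes for at most two parts $S$. Hence the total over all parts is at most
$$\frac2{\beta^2}\sum_{xy\subset\Omega}c(xy)\big(\omega(x)+\omega(y)\big)^2\leq\frac4{\beta^2}\sum_{x\in\Omega}c(x)\omega(x)^2\leq C\ep^{-s^2}.$$

Two points at distance more than 1 lie in different parts, and with probability at least $1/2$ both lie in the corresponding sets $S^\circ$. If walks started from them meet, then one of the walks visits a point of $\Omega$ outside its own part. Averaging over the partition, we see that such pairs contribute at most $C\Phi\ep^{-s^2}$ to $I$. Altogether
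$$I\leq\Phi+\ep\Phi^2+C\Phi\ep^{-s^2}\leq C\Phi^{2-2\delta},$$
and the lemma follows from (\ref{low}). $\Box$

\medskip
Next we estimate how much capacity the walk adds to a set before hitting it.

\begin{lemma}
Let $A$ be finite and nonempty, $\kappa=\cp(A)$, and suppose that $c(y)\leq\Gamma$ whenever $0<u_A(y)<1/2$. Let $R$ be the set of sites visited before hitting $A$. Then for all $x\in V$ and $M>0$
$$\be_x\min\big(M,\Delta_A(R)\big)\leq C\,u_A(x)\left(\kappa\log\Big(2+\frac\Gamma\kappa\Big)+M\right).$$
\end{lemma}

\noindent{\bf Proof:} Write $u=u_A$. The set $R$ meets $\{u>1/8\}$ with probability at most $8u(x)$, and this event accounts for the term with $M$. By (\ref{gain}), sites with $u=0$ add no capacity. By subadditivity it remains to estimate $\sum_{j\geq3}\be_x\Delta_A(R\cap W_j)$, where
$$W_j=\{\eta/2<u\leq\eta\},\qquad\eta=2^{-j}.$$
Fix $j$ and put $\Omega=\{0<u<4\eta\}$. The walk leaves $\Omega$ a.s. Let $W\subset W_j$ be finite. We show that
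\begin{equation}\label{two}
\Delta_A(W)\leq4Q\eta^2\,\cp_\Omega(W),\qquad\cp_\Omega(W)\leq3\kappa/\eta.
\end{equation}

Since $u$ is harmonic off $A$, (\ref{ell}) implies that $u\leq4Q\eta$ at the point where the walk leaves $\Omega$. Therefore $e_{A\cup W}(y)\leq4Q\eta\,e^\Omega_W(y)$ for $y\in W$, and (\ref{gain}) gives the first inequality.

For the second, write $\cp_\Omega(W)=F_0+F_1$, according as the walk leaves $\Omega$ into $\{u=0\}$ or into $\{u\geq4\eta\}$. In the first case it goes on to hit $A$ before $W$. By reversibility,
$$F_0\leq\sum_{z\in A}c(z)\,\bp_z(\mbox{hit $W$ before returning to }A)\leq\sum_{z\in A}c(z)\,\frac{e_A(z)}{\eta/2}=\frac{2\kappa}\eta.$$
If $u(z)\geq4\eta$, then $u_{A\cup W}(z)\geq u(z)-\eta\geq3\eta$. Hence $3\eta F_1\leq\cp(A\cup W)$. Moreover (\ref{gain}) gives $\cp(A\cup W)-\kappa\leq\eta\,\cp(A\cup W)$, so $\cp(A\cup W)\leq8\kappa/7$. Thus $F_1\leq\kappa/\eta$, and (\ref{two}) is proved.

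Before hitting $A$, the walk makes a number of trips, each beginning at a visit to $W_j$ and ending when the walk leaves $\Omega$. By the martingale property, there is a first trip with probability at most $2u(x)/\eta$. A trip can be followed by another only if it ends in $\{u\geq4\eta\}$, which has conditional probability at most $1/4$. So the expected number of trips is at most $3u(x)/\eta$.

Apply (\ref{two}), and Lemma 2.2 with $\Phi=3\kappa/\eta$, to finite sets increasing to $W_j$. Given the past, the sites of $W_j$ visited in one trip have expected $\Delta_A$ at most $C\eta\kappa\min(1,(\Gamma\eta/\kappa)^\delta)$. Consequently
$$\be_x\Delta_A(R\cap W_j)\leq C\,u(x)\,\kappa\min\big(1,(2^{-j}\Gamma/\kappa)^\delta\big).$$
Summing over $j$ completes the proof. $\Box$

\section{Cutpoints}

Recall that transience and (\ref{ell}) are always assumed.

\begin{theorem}
Suppose that $G$ has no $K_r$ minor for some $r$, and that $\sup_xc(x)<\infty$. Then with probability $1$, for every $\ell\geq1$ there are infinitely many $n$ such that
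$$X_n,\ X_{n+1},\ \ldots,\ X_{n+\ell-1}$$
are all cutpoints.
\end{theorem}

We shall deduce this from the next theorem, in which the conductances may be unbounded.

\begin{theorem}
Suppose that $G$ has no $K_r$ minor for some $r$, that all bounded harmonic functions are constant, and that for some $a,b>0$
\begin{equation}\label{poly}
c(x)\leq a\,\gamma(x)^{-b}\qquad(x\in V).
\end{equation}
Then the conclusion of Theorem 3.1 holds.
\end{theorem}

\noindent{\bf Consequences:}
\begin{itemize}
\item Simple random walk on a transient planar graph of bounded degree has infinitely many cutpoints a.s., hence infinitely many sites with local time 1. The same is true for bounded genus or bounded treewidth in place of planarity. This does not follow from \cite{HH}. For example, on a spherically symmetric tree of bounded degree with about $n\log^2n$ vertices at level $n$, the sequence $\gamma(X_n)\log n$ stays bounded away from zero.

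\item On the half line, let $p_i\geq B/(4i)$ for large $i$, with $B>1$ and $\sup p_i<1/2$. Then $\gamma(i)=t_i/t_0$, $t_i=O(i^{1-B})$ and $D(i)=O(i)$. Since $c(i)\leq2D(i)/t_i$, condition (\ref{poly}) holds with $b=B/(B-1)$. So Theorem 3.2 recovers the conjecture of \cite{CFR1} for these walks, first proved in \cite{CFR2}.

\item The hypotheses of Theorem 3.1 are needed. Theorem C shows this for the excluded minor, and Theorem A for the bound on the conductances. For simple random walk, bounded degree is needed even in the plane. To see this, replace the edge $(i,i+1)$ in Theorem A by $\lceil1/\rho_i\rceil$ parallel paths of length two, and watch the walk on the original sites.
\end{itemize}

\noindent{\bf Proof of Theorem 3.2:} From now on $C$ may also depend on the network and on $\ell$. Let $\cF_n=\sigma(X_0,\ldots,X_n)$ and
$$A_n=\{X_0,\ldots,X_n\},\qquad\kappa_n=\cp(A_n),\qquad\gamma_n=\min_{x\in A_n}\gamma(x),\qquad L_n=1+\log\frac1{\gamma_n}.$$
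The process $\gamma(X_n)$ is a positive supermartingale, and it tends to 0 by transience. So $L_n$ increases to infinity.

We need three more lemmas. For simple random walk on planar graphs, the first is due to Benjamini, Curien and Georgakopoulos \cite{BCG}.

\begin{lemma}
The ranges of two independent copies of the walk have infinitely many common sites a.s.
\end{lemma}

\noindent{\bf Proof:} Consider an event, determined by several independent walks, that is not affected by deleting an initial segment of any of them. Its probability is a bounded harmonic function of each starting point, hence constant. By L\'evy's zero-one law the constant is 0 or 1. In particular, for each finite $F\subset V$ there is a nonrandom component of $G\setminus F$ in which the walk eventually stays.

Suppose that the lemma is false. Then $r$ independent walks have ranges $R_1,\ldots,R_r$ whose pairwise intersections are finite a.s. Let $E_{ij}$ be the following event: for every finite $F$, some path in $G\setminus F$ joins $R_i$ to $R_j$ and has no inner vertex in any of the ranges. The zero-one law applies to $E_{ij}$.

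For every finite $F$, all the ranges meet one component of $G\setminus F$. A shortest path in $G\setminus F$ joining two different ranges has no inner vertex in any range. Letting $F$ increase to $V$, we see that some $E_{ij}$ occurs. By symmetry every $E_{ij}$ has probability 1.

Delete initial segments of the walks so that the remaining ranges are disjoint. These ranges are connected. Join all pairs of them, one pair after another, by paths as in $E_{ij}$ that avoid the deleted segments and the paths already chosen. This gives a $K_r$ minor, a contradiction. $\Box$

\begin{lemma}
With probability $1$,
$$\limsup_{n\to\infty}\frac{\log\kappa_n}{L_n}\geq\frac12.$$
\end{lemma}

\noindent{\bf Proof:} The finite sets $B_k=\{X_n:\ 2^{-k-1}<\gamma_n\leq2^{-k}\}$, $k\geq0$, cover the range. After $\gamma(X_n)$ has fallen to $2^{-k}$ or below, it exceeds $k^22^{-k}$ with probability at most $k^{-2}$. So a.s., for all large $k$, we have $\gamma\leq k^22^{-k}$ on $B_k$.

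Let $X'$ be an independent copy of the walk. Since $g(o,y)=g(o,o)\gamma(y)$, formula (\ref{last}) gives for large $k$
$$\bp(X'\mbox{ hits }B_k\mid X)\leq g(o,o)\,k^22^{-k}\,\cp(B_k).$$
By Lemma 3.1, $X'$ hits infinitely many of the sets $B_k$. By the Borel--Cantelli lemma these probabilities have infinite sum a.s. Hence $\cp(B_k)\geq2^{k/2}$ for infinitely many $k$. For such $k$, let $n$ be the last time with $\gamma_n>2^{-k-1}$. Then $\kappa_n\geq2^{k/2}$ and $L_n\leq1+(k+1)\log2$. $\Box$

\medskip
Let $\tau_n$ be the first time after $n$ at which the walk visits $A_n$. Put
$$e_n=e_{A_n}(X_n)=\bp(\tau_n=\infty\mid\cF_n),\qquad d_n=\frac{\kappa_n-\kappa_{n-1}}{\kappa_{n-1}L_n}.$$
Note that $d_n=0$ if $X_n\in A_{n-1}$.

\begin{lemma}
With probability $1$ we have $d_n\leq Qe_n$, $\ \sum_nd_n=\infty$, and
\begin{equation}\label{clus}
\be\Big(\min\Big(1,\sum_{n<k<\tau_n}d_k\Big)\ \Big|\ \cF_n\Big)\leq Ce_n.
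\end{equation}
\end{lemma}

\noindent{\bf Proof:} Write $u=u_{A_{n-1}}$. By (\ref{gain}), $\kappa_n-\kappa_{n-1}=c(X_n)u(X_n)e_n$. On the other hand, by (\ref{ell}),
$$\kappa_{n-1}=\sum_{x\in A_{n-1}}\sum_yc(xy)u(y)\geq c(X_{n-1}X_n)u(X_n)\geq\frac{c(X_n)u(X_n)}Q.$$
This proves the first statement. Next,
$$\sum_{m<k\leq n}d_k\geq\frac{\log\kappa_n-\log\kappa_m}{L_n}.$$
By Lemma 3.2 every tail of the series is at least $1/2$, so the series diverges.

If $u_{A_n}(y)<1/2$, then $\gamma(y)\geq(1-u_{A_n}(y))\gamma_n\geq\gamma_n/2$. By (\ref{poly}), Lemma 2.3 therefore applies to $A=A_n$ with $\Gamma=a(\gamma_n/2)^{-b}$. Since $\kappa_n\geq\kappa_0>0$, we have $\log(2+\Gamma/\kappa_n)\leq CL_n$. Let $R=\{X_k:\ n<k<\tau_n\}$. Both $\kappa_k$ and $L_k$ are nondecreasing, so
$$\sum_{n<k<\tau_n}d_k\leq\frac{\Delta_{A_n}(R)}{\kappa_nL_n}.$$
Apply Lemma 2.3 with $M=\kappa_nL_n$ to the walk started at $X_{n+1}$. The left side of (\ref{clus}) is then at most $C\,\be(u_{A_n}(X_{n+1})\mid\cF_n)=Ce_n$. $\Box$

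\medskip
Now fix $\ell$. Let $H_n$ be the event that $X_n,\ldots,X_{n+\ell-1}$ are all cutpoints, and put $q_n=\bp(H_n\mid\cF_n)$. Thus $H_n$ says that each of these $\ell$ steps reaches a new site and that $\tau_{n+\ell-1}=\infty$.

If $y\notin A$ is a neighbor of $A$, the walk from $y$ returns to $y$ before hitting $A$ with probability at most $1-1/Q$. Hence $e_{A\cup\{y\}}(y)\geq u_A(y)/Q$, and so
$$\be\big(e_{k+1}{\bf 1}\{X_{k+1}\notin A_k\}\mid\cF_k\big)\geq e_k/Q.$$
Iterating this, we get
\begin{equation}\label{run}
q_n\geq Q^{1-\ell}e_n\qquad\mbox{on }\{X_n\notin A_{n-1}\}.
\end{equation}

Fix $m$, and let $T$ be the first $n>m$ with $\sum_{m<k\leq n}d_k\geq1$. By Lemma 3.3, $T$ is a finite stopping time and $1\leq\sum_{m<k\leq T}d_k\leq1+Q$. Define
$$N=\sum_{m<n\leq T}\frac{d_n}{q_n}\,{\bf 1}(H_n),$$
omitting the terms with $d_n=0$. Conditioning the $n$th term on $\cF_n$ gives
$$1\leq\be(N\mid\cF_m)\leq1+Q.$$

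By (\ref{run}) and Lemma 3.3 we have $d_n/q_n\leq Q^\ell$. For $n<k$, the event $H_n$ is contained in $\{\tau_n>k\}$, which belongs to $\cF_k$. Therefore
$$\be(N^2\mid\cF_m)\leq Q^\ell(1+Q)+2\,\be\Big(\sum_{m<n\leq T}\frac{d_n}{q_n}\sum_{n<k\leq T,\ k<\tau_n}d_k\ \Big|\ \cF_m\Big).$$
The inner sum is at most $1+Q$. So by (\ref{clus}) its conditional expectation given $\cF_n$ is at most $Ce_n$. Using (\ref{run}) once more,
$$\be(N^2\mid\cF_m)\leq C+C\,\be\Big(\sum_{m<n\leq T}d_n\ \Big|\ \cF_m\Big)\leq C.$$
The Cauchy--Schwarz inequality now gives $\bp(N>0\mid\cF_m)\geq1/C$, where $C$ is nonrandom and does not depend on $m$. Consequently, for all $m\geq m_0$,
$$\bp\Big(\bigcup_{n>m_0}H_n\ \Big|\ \cF_m\Big)\geq\frac1C\qquad{\rm a.s.}$$
Letting $m\to\infty$, L\'evy's zero-one law shows that this union has probability 1. Since $m_0$ and $\ell$ are arbitrary, the theorem follows. $\Box$

\medskip
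\noindent{\bf Proof of Theorem 3.1:} A positive harmonic function $h$ is called minimal if every harmonic function $f$ with $0\leq f\leq h$ is a constant multiple of $h$. By the Martin representation theorem (see Woess \cite{WO}, Section 24), there is a probability measure $\sigma$ on the minimal functions with $h(o)=1$ such that $\int h(x)\,\sigma(dh)=1$ for all $x$.

Let $\bp^h$ be the law of the chain started at $o$ with transition probabilities
$$P^h(x,y)=P(x,y)\,\frac{h(y)}{h(x)}.$$
Comparing the probabilities of finite paths, we get $\bp=\int\bp^h\,\sigma(dh)$. It is therefore enough to check that each $\bp^h$ satisfies the hypotheses of Theorem 3.2.

This chain is the NN walk on the same graph with conductances
$$c^h(xy)=c(xy)h(x)h(y),\qquad c^h(x)=c(x)h(x)^2.$$
It has the same return probabilities as the original walk, so it is transient. For neighbors $x,y$ we have $h(y)\geq h(x)/Q$, so (\ref{ell}) holds with $Q^2$ in place of $Q$. If $f$ is harmonic for $P^h$ and $0\leq f\leq1$, then $fh$ is harmonic for $P$, and minimality shows that $f$ is constant. Finally, the probability of hitting $o$ from $x$ is
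$$\gamma^h(x)=\frac{\gamma(x)}{h(x)}\leq\frac1{h(x)}.$$
Hence $c^h(x)\leq\big(\sup_yc(y)\big)\,\gamma^h(x)^{-2}$, which is (\ref{poly}) with $b=2$. $\Box$

\end{document}
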